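\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathbf{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\jz}{\langle\zeta\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\title[The Burgers-Hilbert approximation]{A short proof of the Burgers-Hilbert approximation for vorticity fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short, self-contained proof of a theorem of Hunter, Moreno-Vasquez, Shu, and Zhang: Euler vorticity fronts and Burgers-Hilbert solutions of amplitude $\ve$ stay within $O(\ve^2)$ of a common asymptotic solution for times of order $\ve^{-2}$. The proof uses a closed formula for the approximate solution and differentiates the modified energy along a single transport field, which reduces the energy estimate to one lemma on triple products. It also lowers the regularity required of the front from $H^3$ to $H^2$.
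\end{abstract}

\maketitle

\section{Introduction}

A vorticity front is a curve $y=\vp(x,t)$ across which the vorticity of a planar, incompressible, inviscid flow jumps from one constant to another. Let the vorticity be $-\alpha_+$ above the front and $-\alpha_-$ below it, and choose the unit of time to make $\alpha_+-\alpha_-=2$. Contour dynamics \cite[Appendix~A]{HMSZ} then leads to
\begin{equation}\label{cde}
\vp_t+m\vp\vp_x+\cN[\vp]=\Hi[\vp],\qquad m=\frac{\alpha_++\alpha_-}{\alpha_+-\alpha_-}.
\end{equation}
Here $\Hi$ is the Hilbert transform, with symbol $-i\sgn\xi$, and
\begin{equation}\label{defN}
\cN[\vp](x)=\frac1{2\pi}\int_\R[\vp_x(x)-\vp_x(x+\zeta)]
\log\bigg[1+\frac{[\vp(x)-\vp(x+\zeta)]^2}{\zeta^2}\bigg]\diff\zeta.
\end{equation}

Biello and Hunter \cite{BH} found by formal expansions that small fronts have the same cubically nonlinear dynamics as small solutions of the Burgers-Hilbert equation
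\begin{equation}\label{bh}
u_t+\sqrt{m^2+1}\,uu_x=\Hi[u].
\end{equation}
In both cases the asymptotic equation is $w_t+(m^2+1)\cN_3[w]=\Hi[w]$, where, with $\p=\p_x$ and $|\p|=\Hi\p$,
\begin{equation}\label{defN3}
\cN_3[w]=\frac12\p\Big\{w^2|\p|w-w|\p|w^2+\frac13|\p|w^3\Big\}.
\end{equation}
An equation of the type \eqref{bh} goes back to Marsden and Weinstein \cite{MW}. A periodic form of the asymptotic equation goes back to Dritschel \cite{Dr}, and is studied further in \cite{CDG}.

Hunter and Ifrim \cite{HI} proved that solutions of \eqref{bh} of size $\ve$ exist for times of order $\ve^{-2}$ by changing the spatial coordinate. Hunter, Ifrim, Tataru, and Wong \cite{HITW} gave a simpler proof with a modified energy. Hunter, Moreno-Vasquez, Shu, and Zhang \cite{HMSZ} then used such an energy to justify the approximation of \eqref{cde} by \eqref{bh}. Their proof, the only one we know of, solves a hierarchy of multiple-scale equations and expands the derivative of the energy into nineteen error terms. Many of these terms lose derivatives, and they have to be expanded further and canceled in pairs.

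In this paper, we prove their theorem without the hierarchy and without the expansion (see Theorems~\ref{thm:cub} and~\ref{thm:bh}). We use none of their lemmas. Beyond elementary Fourier analysis, Sobolev inequalities, and ODE theory, the only result we quote is Friedrichs' lemma on mollifiers.

\section{Statement of the theorems}

We work with real-valued functions and write $\|u\|_k^2=\sum_{j=0}^k\|\p^ju\|_{L^2}^2$ for the squared norm of $H^k=H^k(\R)$. As in \cite{HMSZ}, we embed \eqref{cde} and \eqref{bh} in the family
\begin{equation}\label{eq}
\vp_t+\cF[\vp]=\Hi[\vp],\qquad \cF[\vp]=\rho\vp\vp_x+\sigma\cN[\vp],\qquad \rho,\sigma\in\R.
\end{equation}
Its asymptotic solution is
\begin{equation}\label{defw}
w(x,t)=\ve e^{t\Hi}v(x,\ve^2t)=\ve\big[v(x,\ve^2t)\cos t+\Hi[v](x,\ve^2t)\sin t\big],
\end{equation}
where $v(x,\tau)$ solves
\begin{equation}\label{veq}
v_\tau+(\rho^2+\sigma)\cN_3[v]=0.
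\end{equation}

\begin{theorem}\label{thm:cub}
Given $\rho,\sigma\in\R$, an integer $n\ge2$, and $M,T>0$, there are $C',\ve_0>0$ with the following property. Suppose that $0<\ve<\ve_0$, that $v\in C([0,T];H^{n+4})$ solves \eqref{veq}, and that
\[
\sup_{\tau\in[0,T]}\|v(\cdot,\tau)\|_{n+4}\le M,\qquad \|\vp_0-v(\cdot,0)\|_n\le M\ve.
\]
Then \eqref{eq} has exactly one solution $\vp\in C([0,T/\ve^2];H^n)$ with $\vp(\cdot,0)=\ve\vp_0$, and
\[
\sup_{t\in[0,T/\ve^2]}\|\vp(\cdot,t)-w(\cdot,t)\|_n\le C'\ve^2.
\]
\end{theorem}

This statement contains \cite[Theorem~2.1]{HMSZ}, which assumes that $v$ is bounded in $H^{n+5}$, and that $n\ge3$ unless $\sigma=0$.

Equations \eqref{cde} and \eqref{bh} correspond to $(\rho,\sigma)=(m,1)$ and $(\sqrt{m^2+1},0)$, for which $\rho^2+\sigma$ has the same value. The triangle inequality therefore gives the second theorem of \cite{HMSZ}, in the same way as in that paper.

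\begin{theorem}\label{thm:bh}
Let $n\ge2$ be an integer, let $M,T>0$, and let $v\in C([0,T];H^{n+4})$ solve \eqref{veq} with $\rho^2+\sigma=m^2+1$. There are $C',\ve_0>0$, depending only on $m$, $n$, $M$, $T$, and $\sup_\tau\|v(\cdot,\tau)\|_{n+4}$, such that if $0<\ve<\ve_0$ and
\[
\|\vp_0-v(\cdot,0)\|_n+\|u_0-v(\cdot,0)\|_n\le M\ve,
\]
then \eqref{cde} and \eqref{bh} have unique solutions $\vp,u\in C([0,T/\ve^2];H^n)$ with data $\ve\vp_0$ and $\ve u_0$, and
\[
\sup_{t\in[0,T/\ve^2]}\|\vp(\cdot,t)-u(\cdot,t)\|_n\le C'\ve^2.
\]
\end{theorem}

The idea of the proof of Theorem~\ref{thm:cub} is as follows. The part of the $H^n$-energy flux of the error that is too large for Gronwall's inequality is a sum of integrals $\int u_1u_2u_3\diff x$. If each factor solved $u_t=\Hi[u]$, we would have
\begin{equation}\label{idea}
\int u_1u_2u_3\diff x=-\ddt\int\Hi[u_1]\Hi[u_2]\Hi[u_3]\diff x.
\end{equation}
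In fact each factor solves $u_t+cu_x=\Hi[u]$, up to a small error in $L^2$, with \emph{the same} small velocity $c$. Since $\p_t+c\p$ obeys the product rule, \eqref{idea} remains true up to an acceptable error, and no term that loses a derivative appears in the energy estimate.

The modified energy obtained in this way is that of \cite{HITW,HMSZ}, and material derivatives are a standard tool in fluid mechanics. Moreover, it is observed in \cite{HITW} that the worst terms cancel once the Burgers velocity is commuted through $\Hi$. The simplification here comes from carrying out this commutation once, before the energy is differentiated, with a velocity that includes the contribution of $\cN$.

Section~\ref{sec:res} contains the approximate solution, Section~\ref{sec:err} the transport equation for the error, and Section~\ref{sec:energy} the energy estimate. The appendix supplies the routine arguments for mollification and local existence.

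Constants $C$ depend only on $\rho$, $\sigma$, $M$, $T$, and the Sobolev indices, and $\ve$ is always sufficiently small. Integrals are over $\R$. With $\|u\|_A=\frac1{2\pi}\|\hat u\|_{L^1}$, we use freely the elementary inequalities
\begin{equation}\label{sob}
\|u\|_{L^\infty}\le\|u\|_A\le C\|u\|_0^{1/2}\|u_x\|_0^{1/2},\qquad
\|u_1u_2\|_j\le C\|u_1\|_k\|u_2\|_j\quad(k\ge1,\ 0\le j\le k).
\end{equation}

\section{Approximate solution and residual estimate}\label{sec:res}

\subsection{The cubic part of the nonlinearity}

Let $\Delta u=u(x)-u(x+\zeta)$, $\jz=1+|\zeta|$, and $\ell(s)=\frac1{2\pi}\log(1+s^2)$, so that
\[
\cN[u]=\int\ell(\Delta u/\zeta)\,\Delta u_x\diff\zeta.
\]
For fixed $\zeta$, with norms taken in $x$, the fundamental theorem of calculus and the triangle inequality give
\begin{equation}\label{diffs}
\|\Delta u\|_k\le2\|u\|_k,\qquad
\|\Delta u/\zeta\|_k\le C\jz^{-1}\|u\|_{k+1},\qquad
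\|\Delta u\|_{L^\infty}\le|\zeta|^{1/2}\|u_x\|_0.
\end{equation}
In the proof of the next lemma, the integral formula is from \cite{HS} and the argument with symbols is from \cite[Appendix~B]{HMSZ}.

\begin{lemma}\label{lem:cubic}
Let $k\ge2$. Then $\cN_3$ is a bounded cubic map from $H^{k+1}$ to $H^k$, and $\cN_3[e^{t\Hi}u]=e^{t\Hi}\cN_3[u]$. If $\|u\|_{k+1},\|\tilde u\|_{k+1}\le\delta$ with $\delta$ sufficiently small, then
\begin{equation}\label{N-N3}
\|\cN[u]-\cN_3[\tilde u]\|_k\le C\delta^2\|u-\tilde u\|_{k+1}+C\delta^5.
\end{equation}
\end{lemma}

\begin{proof}
Since $|\p|u=\frac1\pi\,\mathrm{p.v.}\!\int\zeta^{-2}\Delta u\diff\zeta$ and $(\Delta u)^3=3u^2\Delta u-3u\Delta(u^2)+\Delta(u^3)$, we have
\[
\cN_3[u]=\frac1{6\pi}\p\int\frac{(\Delta u)^3}{\zeta^2}\diff\zeta
=\frac1{2\pi}\int p^2\,\Delta u_x\diff\zeta,\qquad p=\frac{\Delta u}\zeta.
\]
By \eqref{diffs}, the last integral comes from a bounded trilinear map $(H^{k+1})^3\to H^k$. Summing the power series of $\ell$ in the algebra $H^k$ gives $\|\ell(p)-p^2/(2\pi)\|_k\le C\delta^4\jz^{-4}$, and \eqref{N-N3} follows.

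The symmetrized symbol of $3u^2|\p|u-3u|\p|u^2+|\p|u^3$ is
\[
\mu=\sum_j|\xi_j|-\sum_{i<j}|\xi_i+\xi_j|+|\xi_1+\xi_2+\xi_3|.
\]
As $e^{t\Hi}$ has symbol $e^{-it\sgn\xi}$, it remains to check that $\sum\sgn\xi_j=\sgn\sum\xi_j$ when $\mu$ and the $\xi_j$ are nonzero. After a permutation and an overall change of sign, we may assume that $\xi_1,\xi_2>0$. Then $\mu=|\xi_3|-|\xi_3+\xi_1|-|\xi_3+\xi_2|+|\xi_3+\xi_1+\xi_2|$ is a second difference of the absolute value. It vanishes unless $\xi_3<0<\xi_1+\xi_2+\xi_3$, and in that case both sides of the required identity equal $1$.
\end{proof}

\subsection{A formula for the approximate solution}

For $w$ as in Theorem~\ref{thm:cub}, we set $g=\Hi[w]$ and
\begin{equation}\label{deff}
f=w+\rho f_2+\rho^2f_3,\qquad f_2=-\frac12\p\Hi[g^2],\qquad f_3=-\frac16\p^2\Hi[g^3].
\end{equation}
The term $f_2$ is the normal form correction of \cite{BH}. The full formula is suggested by the change of coordinate in \cite{HI}: the function $\Hi[f]$ consists of the first three terms of the Lagrange series for the solution $h$ of $h(x-\rho g(x))=g(x)$. We verify directly that the residual $\Res(f)=\Hi[f]-f_t-\cF[f]$ is small.

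\begin{lemma}\label{lem:res}
For $0\le t\le T/\ve^2$,
\[
\|f\|_{n+2}\le C\ve,\qquad \|f-w\|_{n+2}+\|f_t-\Hi[f]\|_{n+1}\le C\ve^2,\qquad \|\Res(f)\|_{n+1}\le C\ve^4.
\]
\end{lemma}

\begin{proof}
The bounds on $f$ and $f-w$ follow from $\|w\|_{n+4}=\|g\|_{n+4}\le M\ve$. By \eqref{veq} and Lemma~\ref{lem:cubic},
\begin{equation}\label{weq}
(\p_t-\Hi)w=-(\rho^2+\sigma)\cN_3[w],
\end{equation}
and hence $\|g_t+w\|_{n+3}\le C\ve^3$. The Fourier transforms of $z=w+ig$ and of its powers are supported in $[0,\infty)$. Thus $\Hi[\operatorname{Re}z^j]=\operatorname{Im}z^j$, which for $j=2,3$ reads
\begin{equation}\label{analytic}
\Hi[w^2-g^2]=2wg,\qquad \Hi[w^3-3wg^2]=3w^2g-g^3.
\end{equation}

Let $\equiv$ denote equality up to $O(\ve^4)$ in $H^{n+1}$. Replacing $g_t$ by $-w$ and using \eqref{analytic}, we get
\begin{align}
(\p_t-\Hi)f_2&\equiv\tfrac12\p\big\{2\Hi[wg]-g^2\big\}=-ww_x,\label{f2}\\
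(\p_t-\Hi)f_3&\equiv\tfrac16\p^2\big\{3\Hi[wg^2]-g^3\big\}=\tfrac16\p^2\big\{\Hi[w^3]-3w^2g\big\}.\notag
\end{align}
Also $f_2=(wg)_x-\frac12|\p|w^2$ by \eqref{analytic}, and $w(wg)_x-\frac12(w^2g)_x=\frac12w^2|\p|w$. Therefore
\begin{equation}\label{f3}
(\p_t-\Hi)f_3+(wf_2)_x\equiv\p\big\{\tfrac16|\p|w^3-\tfrac12w|\p|w^2+\tfrac12w^2|\p|w\big\}=\cN_3[w].
\end{equation}
Adding \eqref{weq}, $\rho$ times \eqref{f2}, and $\rho^2$ times \eqref{f3}, we obtain
\[
(\p_t-\Hi)f\equiv-\rho ww_x-\rho^2(wf_2)_x-\sigma\cN_3[w]\equiv-\cF[f],
\]
where the last step uses \eqref{N-N3} with $k=n+1$. This proves both remaining bounds.
\end{proof}

\section{A transport equation for the error}\label{sec:err}

\subsection{Differences of the nonlinearity}

The only term in a difference $\cF[\vp]-\cF[\psi]$ that loses a derivative is a transport term, with velocity
\begin{equation}\label{defc}
c=\rho\vp+\sigma b,\qquad b=\int\ell(\Delta\vp/\zeta)\diff\zeta.
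\end{equation}
To state this precisely, we use Leibniz's rule to write $\p^k(\vp r_x+\psi_xr)=\vp\p^{k+1}r+Q_k(\vp,\psi;r)$, where
\begin{equation}\label{defQ}
Q_k(\vp,\psi;r)=\sum_{j=1}^k\binom kj\p^j\vp\,\p^{k+1-j}r+\sum_{j=0}^k\binom kj\p^{j+1}\psi\,\p^{k-j}r.
\end{equation}
The gain of $|\zeta|^{1/2}$ and the integration by parts in $\zeta$ in the following proof also occur in the estimate of the term $J_1$ in \cite{HMSZ}.

\begin{lemma}\label{lem:transport}
Let $n\ge2$. There is $\delta_0\in(0,1)$ such that the following holds for $0\le k\le n$. If
$\|\vp\|_n,\|\psi\|_n,\|\psi\|_{k+2}\le\delta\le\delta_0$ and $r=\vp-\psi$, then $\|b\|_1+\|b_x\|_A\le C\delta^2$ and
\[
\p^k\big(\cF[\vp]-\cF[\psi]\big)=c\,\p^{k+1}r+\rho Q_k(\vp,\psi;r)+e_k,
\]
where $\|Q_k(\vp,\psi;r)\|_0\le C\delta\|r\|_k$ and $\|e_k\|_0\le C\delta^2\|r\|_k$.
\end{lemma}

\begin{proof}
We have $\vp\vp_x-\psi\psi_x=\vp r_x+\psi_xr$. Each product in \eqref{defQ} has one factor in $H^1$ and the other in $L^2$, which gives the bound on $Q_k$. To treat $\cN$, put $p=\Delta\vp/\zeta$, $q=\Delta\psi/\zeta$, and $K=\ell(p)$, so that
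\begin{equation}\label{split}
\cN[\vp]-\cN[\psi]=\int K\,\Delta r_x\diff\zeta+\int[\ell(p)-\ell(q)]\,\Delta\psi_x\diff\zeta.
\end{equation}
The remainders will be dominated by the integrable function $\omega(\zeta)=|\zeta|^{-1/2}\jz^{-1}$.

\textbf{Bounds for the kernel.} By \eqref{diffs}, $\|p\|_{n-1},\|q\|_{n-1}\le C\delta\jz^{-1}$. For small $\delta_0$, power series and \eqref{sob} give
\begin{equation}\label{K1}
\|K\|_{n-1}\le C\delta^2\jz^{-2},\qquad \|\ell'(p)\|_{n-1}\le C\delta\jz^{-1},\qquad \|\ell'(p)-\ell'(q)\|_j\le C\|p-q\|_j
\end{equation}
for $0\le j\le n-1$. Next,
\begin{equation}\label{K2}
\|\ell(p)-\ell(q)\|_k\le C\delta|\zeta|^{-1/2}\omega\|r\|_k,\qquad \|K\|_n\le C\delta^2|\zeta|^{-1/2}\omega.
\end{equation}
Indeed, the first bound follows for $k=0$ from $|\ell'(s)|\le|s|$, and then for $k\ge1$ by using \eqref{diffs} and \eqref{K1} to estimate
\[
\p[\ell(p)-\ell(q)]=\ell'(p)(p-q)_x+[\ell'(p)-\ell'(q)]q_x
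\]
in $H^{k-1}$. The second bound is the case $\psi=0$, $k=n$. Finally,
\begin{equation}\label{K3}
\|K_x\|_A+\|K_\zeta\|_{L^\infty}\le C\delta^2\omega.
\end{equation}
For $K_x$, interpolate between the bounds on $K$ in \eqref{K1} and \eqref{K2} by means of \eqref{sob}. For $K_\zeta=\ell'(p)p_\zeta$, note that $\zeta p_\zeta=\vp_x(y)-\vp_x(x+\zeta)$ for some $y$ between $x$ and $x+\zeta$, so $|p_\zeta|\le\delta|\zeta|^{-1/2}$. Integrating \eqref{K1} and \eqref{K3} in $\zeta$ gives the bound on $b$.

\textbf{Bounds for the remainder.} We apply $\p^k$ to \eqref{split}. In the first integral we may assume, by density with $K$ fixed, that $r$ is smooth. The term with no derivative on $K$ is
\[
\int K\,\Delta\p^{k+1}r\diff\zeta=b\,\p^{k+1}r+\int K_\zeta\,\p^kr(x+\zeta)\diff\zeta.
\]
By \eqref{K3}, the last integrand has $L^2_x$-norm at most $C\delta^2\omega\|r\|_k$. The other integrands produced by Leibniz's rule are bounded in $L^2_x$ by multiples of
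\begin{alignat*}{2}
&\|K_x\|_{L^\infty}\|\Delta\p^kr\|_0,&&\\
&\|\p^jK\|_0\|\Delta\p^{k+1-j}r\|_{L^\infty}&&\qquad(2\le j\le k),\\
&\|\ell(p)-\ell(q)\|_k\|\Delta\p^{j+1}\psi\|_{L^\infty}&&\qquad(0\le j\le k).
\end{alignat*}
By \eqref{K2}, \eqref{K3}, and \eqref{diffs}, each of these is also at most $C\delta^2\omega\|r\|_k$. Integration in $\zeta$ completes the proof.
\end{proof}

\subsection{The error equation}

Let $\vp\in C([0,t_*];H^n)$ solve \eqref{eq} with data $\ve\vp_0$, where $t_*\le T/\ve^2$. We write
\[
\vp=f+\ve^2R,\qquad X=\big(1+\|R\|_n^2\big)^{1/2}.
\]
Then $X(0)\le C$ by Lemma~\ref{lem:res}. We make the bootstrap assumption
\begin{equation}\label{boot}
X(t)\le1/\ve\qquad\text{for }0\le t\le t_*,
\end{equation}
which implies that $\|\vp\|_n\le C\ve$. With $c$ as in \eqref{defc}, let
\[
D=\p_t+c\p,\qquad L=D-\Hi.
\]
We apply $\p^k$ to $\ve^2(R_t-\Hi[R])=\cF[f]-\cF[\vp]+\Res(f)$, and use Lemma~\ref{lem:res} together with Lemma~\ref{lem:transport} for $\psi=f$ and $\delta=C\ve$. For $0\le k\le n$, this gives
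\begin{equation}\label{err}
L\p^kR=-\rho Q_k(\vp,f;R)+G_k,\qquad \|Q_k(\vp,f;R)\|_0\le C\ve X,\qquad \|G_k\|_0\le C\ve^2X,
\end{equation}
and
\begin{equation}\label{cbound}
\|c\|_1+\|c_x\|_A\le C\ve,\qquad \|c_x-\rho\vp_x\|_{L^\infty}\le C\ve^2.
\end{equation}

We call $u$ \emph{admissible} if $u$ and $Du$ belong to $L^\infty_tL^2_x$, where $cu_x$ means $(cu)_x-c_xu$. For such $u$, we define the time-dependent norm
\[
\tn{u}=\|u\|_0+\ve^{-1}\|Lu\|_0.
\]
The following functions are admissible, with
\begin{equation}\label{factors}
\tn{\p^jR}\le CX\quad(j\le n),\qquad
\tn{\p^jf}\le C\ve\quad(j\le n+1),\qquad
\tn{\p^j\vp}\le C\ve\quad(j\le n).
\end{equation}
The first bound follows from \eqref{err}. The second follows from Lemma~\ref{lem:res}, since $L\p^jf=\p^j(f_t-\Hi[f])+c\p^{j+1}f$. The third follows from the other two and \eqref{boot}.

\section{Modified energy estimate}\label{sec:energy}

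The product rule for $D$ and an integration by parts give
\begin{align}
\ddt\int u^2\diff x&=\int\big\{c_xu^2+2uDu\big\}\diff x,\label{two}\\
\ddt\int u_1u_2u_3\diff x&=\int\big\{c_xu_1u_2u_3+(Du_1)u_2u_3+u_1(Du_2)u_3+u_1u_2(Du_3)\big\}\diff x.\label{three}
\end{align}
By mollification (Lemma~\ref{lem:moll}), these identities hold whenever $u$, $u_1$, $\p u_1$, $u_2$, and $u_3$ are admissible.

\subsection{Triple products}

The next lemma is the nonlinear version of \eqref{idea}.

\begin{lemma}\label{lem:triple}
Let $u_1$, $\p u_1$, $u_2$, $u_3$ be admissible. Set $h_j=\Hi[u_j]$ and $B=\big(\tn{u_1}+\tn{\p u_1}\big)\,\tn{u_2}\,\tn{u_3}$. Then
\[
\bigg|\int h_1h_2h_3\diff x\bigg|\le CB,\qquad
\bigg|\int u_1u_2u_3\diff x+\ddt\int h_1h_2h_3\diff x\bigg|\le C\ve B.
\]
\end{lemma}

\begin{proof}
We have $L\Hi[u]=\Hi[Lu]-[\Hi,c]u_x$, and the Fourier transform of the commutator term is
\[
\frac1{2\pi}\int(\sgn\xi-\sgn\eta)\,\eta\,\hat c(\xi-\eta)\hat u(\eta)\diff\eta.
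\]
Since $|(\sgn\xi-\sgn\eta)\eta|\le2|\xi-\eta|$, Young's inequality gives $\|[\Hi,c]u_x\|_0\le2\|c_x\|_A\|u\|_0\le C\ve\|u\|_0$. Hence $\Hi$ preserves admissibility, and $\tn{\Hi[u]}\le C\tn{u}$. Using $\p Lh_1=L\p h_1+c_x\p h_1$ and $H^1\subset L^\infty$, we also get
\[
\|h_1\|_{L^\infty}+\ve^{-1}\|Lh_1\|_{L^\infty}\le C\big(\tn{u_1}+\tn{\p u_1}\big).
\]

The first claim now follows from H\"older's inequality with exponents $(\infty,2,2)$. For the second, we apply \eqref{three} to the $h_j$ and substitute $Dh_j=-u_j+Lh_j$. By the same inequality, the terms containing $c_x$ or $Lh_j$ are $O(\ve B)$, so
\[
\ddt\int h_1h_2h_3\diff x=-\int\big\{u_1h_2h_3+h_1u_2h_3+h_1h_2u_3\big\}\diff x+O(\ve B).
\]
The integral on the right equals $\int u_1u_2u_3\diff x$. This form of Cotlar's identity is the real part of
\[
\int(u_1+ih_1)(u_2+ih_2)(u_3+ih_3)\diff x=0,
\]
which holds because the Fourier transform of each factor is supported in $[0,\infty)$.
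\end{proof}

\subsection{Energy estimate and lifespan}

We apply \eqref{two} to $\p^kR$ and sum over $0\le k\le n$. From \eqref{err}, \eqref{cbound}, and the skew-adjointness of $\Hi$, we get
\begin{equation}\label{flux}
\ddt X^2=S(\vp,f;R)+O(\ve^2X^2),\qquad
S(\vp,f;R)=\rho\sum_{k=0}^n\int\big\{\vp_x\p^kR-2Q_k(\vp,f;R)\big\}\p^kR\diff x.
\end{equation}
We define the modified energy by evaluating the flux $S$ on Hilbert transforms:
\[
E=X^2+S\big(\Hi[\vp],\Hi[f];\Hi[R]\big).
\]

By \eqref{defQ}, $S(\vp,f;R)$ is a linear combination, with fixed coefficients, of integrals
\[
\int\p^i\psi\,\p^jR\,\p^kR\diff x,\qquad i+j=k+1,\quad 0\le j\le k\le n,
\]
in which either $\psi=f$, or $\psi=\vp$ and $i\le n$. All three factors are thus covered by \eqref{factors}. Since $\min(i,j)\le(n+1)/2<n$, so is the derivative of one of the first two factors. We take that factor as $u_1$ in Lemma~\ref{lem:triple}, which then applies with $B\le C\ve X^2$. Summing over the integrals and using \eqref{flux}, we conclude that
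\[
|E-X^2|\le C\ve X^2,\qquad \ddt E\le C\ve^2X^2.
\]
For small $\ve$, it follows that $X^2/2\le E\le2X^2$, and Gronwall's inequality gives
\begin{equation}\label{final}
X(t)\le 2X(0)e^{CT}\le C_*\qquad\text{for }0\le t\le t_*,
\end{equation}
where $C_*$ is independent of $\ve$ and $t_*$.

We choose $\ve_0$ so small that $C_*<1/\ve_0$ and that \eqref{boot} implies $\|\vp\|_n\le\delta_0/2$. Let $T_*$ be the supremum of the times $t_*\le T/\ve^2$ up to which a solution satisfying \eqref{boot} exists. By local existence and uniqueness (Lemma~\ref{lem:lwp}), $T_*>0$ and the solution extends beyond $T_*$. Since \eqref{final} strictly improves \eqref{boot}, continuity forces $T_*=T/\ve^2$. Any other solution in $C([0,T/\ve^2];H^n)$ with the same data agrees with $\vp$ as long as its norm is at most $\delta_0$, and hence, by continuity, on the whole interval. Finally,
\[
\|\vp-w\|_n\le\|f-w\|_n+\ve^2\|R\|_n\le C'\ve^2,
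\]
and Theorem~\ref{thm:cub} is proved.

\appendix

\section{Mollification and local existence}

This appendix contains two standard arguments (compare \cite[Chapter~3]{MB}). For the front equation with $m=0$, local well-posedness in $H^s$ with $s>3/2$ is proved by Ai and Avadanei \cite{AA}.

We use Friedrichs' lemma \cite{Fr} in the following form. Let $J_\nu$ be a standard mollifier in $x$, let $c\in C^1(\R)$ be bounded with bounded derivative, and let $u\in L^2$. Then $\|[c,J_\nu]u_x\|_0\le C\|c_x\|_{L^\infty}\|u\|_0$, and $[c,J_\nu]u_x\to0$ in $L^2$ as $\nu\to0$.

\begin{lemma}\label{lem:moll}
Suppose that $\|c\|_1+\|c_x\|_A$ is bounded on a compact time interval $I$, and that $u$, $u_1$, $\p u_1$, $u_2$, $u_3$ are admissible for $D=\p_t+c\p$. Then $u\in C(I;L^2)$, the integrals on the left of \eqref{two}--\eqref{three} are Lipschitz in $t$, and both identities hold for almost every $t$.
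\end{lemma}

\begin{proof}
Since $u_t\in L^\infty(I;H^{-1})$, the function $u^\nu=J_\nu u$ is Lipschitz in $t$ with values in every $H^k$. The identities therefore hold for the mollified functions. As $Du^\nu=J_\nu Du+[c,J_\nu]u_x$, we have $u^\nu\to u$ and $Du^\nu\to Du$ in $L^2$ for almost every $t$, with uniform bounds. For $u_1$, both limits hold in $H^1\subset L^\infty$, because $\p Du_1^\nu=D\p u_1^\nu+c_x\p u_1^\nu$.

Applying \eqref{two} to $u^\nu-u^{\nu'}$ shows that $\|u^\nu-u^{\nu'}\|_0^2\to0$ in $W^{1,1}(I)$, and hence uniformly. Thus $u\in C(I;L^2)$. The time-integrated identities pass to the limit by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:lwp}
Let $n\ge2$ and let $\delta_0$ be as in Lemma~\ref{lem:transport}. There is $T_1>0$ such that \eqref{eq} has a solution in $C([0,T_1];H^n)$ for all data with $H^n$-norm at most $\delta_0/2$. Two solutions with the same data agree as long as their $H^n$-norms are at most $\delta_0$.
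\end{lemma}

\begin{proof}
Let $\|\vp\|_n,\|\psi\|_n\le\delta_0$. Lemma~\ref{lem:transport} with $k=0$, and an integration by parts, give
\begin{equation}\label{lip}
\|\cF[\vp]-\cF[\psi]\|_0\le C\|\vp-\psi\|_1,\qquad
|\langle\cF[\vp]-\cF[\psi],\vp-\psi\rangle_{L^2}|\le C\|\vp-\psi\|_0^2.
\end{equation}
Uniqueness follows by Gronwall's inequality. If also $\vp\in H^{n+1}$, the same lemma with $\psi=0$ gives
\begin{equation}\label{apriori}
|\langle\cF[\vp],\vp\rangle_{H^n}|\le C\|\vp\|_n^2.
\end{equation}

Let $P_\lambda$ be the projection onto frequencies $|\xi|\le\lambda$. By \eqref{lip}, the equation $\vp^\lambda_t+P_\lambda\cF[\vp^\lambda]=\Hi[\vp^\lambda]$ is a Lipschitz ODE on the ball $\|\vp^\lambda\|_n<\delta_0$ of $P_\lambda L^2$. By \eqref{apriori}, its solution with projected data stays in this ball up to a time $T_1$ independent of $\lambda$ and of the data. For $\lambda'>\lambda$, the difference $r=\vp^{\lambda'}-\vp^\lambda$ satisfies
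\[
\frac12\ddt\|r\|_0^2=-\langle\cF[\vp^{\lambda'}]-\cF[\vp^\lambda],r\rangle_{L^2}-\langle\cF[\vp^\lambda],r-P_\lambda r\rangle_{L^2}\le C\|r\|_0^2+C\lambda^{-2}.
\]
Hence $\vp^\lambda$ converges in $C([0,T_1];L^2)$ and, by interpolation, in $C([0,T_1];H^1)$. The limit $\vp$ satisfies $\|\vp\|_n\le\delta_0$, and it solves \eqref{eq} by \eqref{lip}. Lemma~\ref{lem:transport} with $\psi=0$ and $k=n$ shows that $\p^n\vp$ is admissible, so $\vp\in C([0,T_1];H^n)$ by Lemma~\ref{lem:moll}.
\end{proof}

\end{document}
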